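\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}

\def\stirling#1#2{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title{\bf Short bijective proofs for\\ $\mathbf\Gamma$-free 0-1 matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'enyi and Nagy gave a bijection between $\Gamma$-free $0$-$1$ matrices and Callan sequences. From it they derived a bijection between complete non-ambiguous forests and pairs of permutations with no common rise. We prove both theorems by short, independent arguments. For the first, a matrix is viewed as an increasing forest whose leaves are the columns, and the usual word of this forest is already a Callan sequence. For the second, deleting the root of a tree is matched with cutting a cycle in two.
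\end{abstract}

\section{Introduction}\label{sec1}

A $0$-$1$ matrix is \emph{$\Gamma$-free} if none of its $1$'s has both a $1$ to its right in the same row and a $1$ below it in the same column. In other words,
\begin{equation}\label{gamma}
\text{every $1$ that has a $1$ below it is the rightmost $1$ of its row.}
\end{equation}
Our running example will be the $\Gamma$-free matrix
\[
M_0=\begin{pmatrix}1&0&1&0\\0&0&0&1\\0&0&1&0\\0&1&0&1\end{pmatrix}.
\]
These matrices are counted by the poly-Bernoulli numbers of negative index. By a formula of Arakawa and Kaneko \cite{AK}, which may serve here as the definition,
\begin{equation}\label{formula}
B_n^{(-k)}=\sum_{m\ge0} m!\stirling{n+1}{m+1}\,m!\stirling{k+1}{m+1},
\end{equation}
where the braces denote Stirling numbers of the second kind.

Write $[n]=\{1,\dots,n\}$. An \emph{$(n,k)$-Callan sequence} is a list $(S_1,T_1),\dots,(S_m,T_m)$, with $m\ge0$, in which the $S_i$ are disjoint nonempty subsets of $[n]$ and the $T_i$ are disjoint nonempty subsets of $[k]$. Choosing $S_1,\dots,S_m$ amounts to partitioning $[n+1]$ into $m+1$ blocks and ordering the blocks that avoid $n+1$, and likewise for the $T_i$. So \eqref{formula} counts Callan sequences. The first main theorem of B\'enyi and Nagy \cite{BN} is the following.

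\begin{theorem}\label{thm1}
The $\Gamma$-free $n\times k$ matrices are in bijection with the $(n,k)$-Callan sequences. In particular, there are $B_n^{(-k)}$ of them.
\end{theorem}

The count is due to B\'enyi and Hajnal \cite{BH}, who proved it by an intricate encoding. They also noted a non-bijective shortcut: the matrices satisfy a recurrence that was known for $B_n^{(-k)}$ by analytic means. Such a recurrence yields a recursive bijection once Callan sequences are decomposed in the same way; for this approach see Knuth \cite{Knuth}, whose note we describe from memory. That route needs a case analysis on Callan sequences and a relabelling at each level of the recursion. The proof in \cite{BN} is direct, but it sorts the rows into three types and the edges of an auxiliary graph into two, and it requires a long verification of the inverse algorithm.

The proof in Section~\ref{sec2} has no cases and no relabelling. The idea of combining an increasing forest with its pre-order word comes from \cite{BN}, and related encodings of tableaux by forests and words appear in \cite{CN,Nadeau,Aval2}. The simplification is to take the single rows \emph{and the columns} as the vertices. The sets $S_i$ and $T_i$ then need not be constructed, since they appear as the runs of the word. The generating function found in \cite{BN} follows in Section~\ref{sec3}.

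\begin{convention}
As in \cite{BN}, rows are numbered upwards and columns leftwards. The \emph{point} $(i,j)$ is the position in row $i$ and column $j$. A \emph{line} is a row or a column. A \emph{leaf} of a rooted forest is a vertex with no child, so an isolated root is a leaf.
\end{convention}

Identify a $\Gamma$-free matrix with the set of positions of its $1$'s. The \emph{parent} of a point of this set is the nearest point of the set below it or to its right, if there is one. Only one of the two directions can occur, so we obtain a binary forest. If the matrix has no zero line, it is called a \emph{non-ambiguous forest} \cite{Aval1}. It is \emph{complete} if every vertex has zero or two children. Two permutations $\alpha,\beta$ of $[n]$ have a \emph{common rise} if $\alpha_i<\alpha_{i+1}$ and $\beta_i<\beta_{i+1}$ for some $i$. The second main theorem of \cite{BN} is the following.

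\begin{theorem}\label{thm2}
The complete non-ambiguous forests with $n$ leaves are in bijection with the pairs of permutations of $[n]$ that have no common rise.
\end{theorem}

Aval, Boussicault, Bouvel and Silimbani \cite{Aval1} found the equality of the two counts through generating functions, and Jin \cite{Jin} gave a bijection through heaps. The bijection of \cite{BN} starts from Theorem~\ref{thm1} and continues with an iterated merging of labelled trees. It gives a stronger statement, in which the positions of the leaves are prescribed.

We prove this stronger statement in Section~\ref{sec4}, without using Theorem~\ref{thm1}. Splitting a non-ambiguous tree at its root is standard \cite{Aval1,Aval2}; the point is that cycles with no common rise split in the same way. The closest earlier results are these. Complete non-ambiguous trees with given leaves are counted by acyclic orientations with a fixed unique sink \cite{DSSS,SZ}, and Wiseman \cite{Wiseman} relates such orientations to cyclic orderings of a poset. A bijection from all non-ambiguous trees of a given size to another family of cycles is given in \cite{Aval2}. We use none of these results.

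\section{The number of $\mathbf\Gamma$-free 0-1 matrices}\label{sec2}

A rooted forest on a set of integers is \emph{increasing} if every child is larger than its parent. We need one classical fact (see \cite[Section 1.5]{Stanley}), which we prove for completeness.

\begin{lemma}\label{word}
Given an increasing forest on a finite set $U$, build a word by inserting the vertices in increasing order, each directly after its parent, or at the front if it is a root. This is a bijection from the increasing forests on $U$ to the orderings of $U$. A vertex has a child if and only if it is directly followed by a larger letter.
\end{lemma}

\begin{proof}
When $u$ is inserted, the choices for its parent (any smaller vertex, or none) correspond one-to-one to the places where it can go. So the map is a bijection. At that moment $u$ is the largest letter. Afterwards the letter following $u$ changes only when a child of $u$ is inserted, and children are larger than $u$.
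\end{proof}

\begin{proof}[\textbf{\textit{Proof of Theorem~\ref{thm1}}}]
Put $k$ new rows on top of the matrix, row $n+j$ having a single $1$, in column $j$. This does not affect \eqref{gamma}. Call the indices $1,\dots,n$ \emph{small} and $n+1,\dots,n+k$ \emph{large}. Let $\mathcal F$ be the set of increasing forests on subsets of $[n+k]$ whose leaves are exactly the $k$ large indices. We show that $\mathcal F$ encodes both the matrices and the Callan sequences.

\medskip\noindent\emph{Matrices.}
Given a $\Gamma$-free matrix, take the nonzero rows as vertices. Let the parent of a row be the row of the next $1$ below its rightmost $1$; if there is no such $1$, the row is a root. This forest is increasing, and the large rows have no children. Every $1$ in a small row has a next $1$ above it, which is rightmost in its row by \eqref{gamma}. Therefore
\begin{equation}\label{rule}
\text{the $1$'s of a small row lie exactly under the rightmost $1$'s of its children.}
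\end{equation}
So every small vertex has a child, and the forest is in $\mathcal F$. Moreover, \eqref{rule} recovers the matrix from the forest, from the top down.

Conversely, take any $F\in\mathcal F$ and fill rows $n,n-1,\dots,1$ by \eqref{rule}, leaving a row zero if it is not a vertex. Every vertex gets a nonzero row, because small vertices have children. Say that the rightmost $1$ of a child \emph{produces} the $1$ under it in the row of its parent. Each $1$ in a small row is produced by a higher $1$ of its column, and each $1$ produces at most one other. Hence the $1$'s of column $j$ form a single chain descending from row $n+j$, each producing the next. Only rightmost $1$'s produce, so \eqref{gamma} holds. The next $1$ below the rightmost $1$ of a row is the one it produces, if any, so the forest of this matrix is $F$.

\medskip\noindent\emph{Callan sequences.}
By Lemma~\ref{word}, the forests in $\mathcal F$ correspond to the words with distinct letters from $[n+k]$ in which all large letters occur, and in which a letter is directly followed by a larger one if and only if it is small. The last condition says precisely that runs of small letters increase, runs of large letters decrease, and the word does not end with a small letter. Writing each large letter $n+j$ as the column $j$, these are the words
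\begin{equation}\label{runs}
T_0\;S_1\,T_1\;S_2\,T_2\;\cdots\;S_m\,T_m,
\end{equation}
where $(S_1,T_1),\dots,(S_m,T_m)$ is an arbitrary $(n,k)$-Callan sequence, $T_0$ is the possibly empty set of remaining columns, each $S_i$ is listed increasingly, and each $T_i$ is listed decreasingly.
\end{proof}

For $M_0$, the enlarged matrix and the parents are
\[
\begin{array}{c|cccc|c}
\text{row}&4&3&2&1&\text{parent}\\\hline
8&1&0&0&0&4\\
7&0&1&0&0&1\\
6&0&0&1&0&4\\
5&0&0&0&1&3\\\hline
4&1&0&1&0&2\\
3&0&0&0&1&1\\
2&0&0&1&0&-\\
1&0&1&0&1&-
\end{array}
\]
The word is $2\,4\,\mathbf8\,\mathbf6\,1\,\mathbf7\,3\,\mathbf5$, with the large letters in bold. So the Callan sequence is $(\{2,4\},\{2,4\}),\ (\{1\},\{3\}),\ (\{3\},\{1\})$.

Unwinding the definitions shows that this is the same map as in \cite{BN}: the runs $S_i$ are the paths formed by the ``special edges'' of that paper. What is new is the description and the proof.

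\section{The generating function of $\mathbf\Gamma$-free matrices}\label{sec3}

A \emph{top row} of a matrix is a row that contains the highest $1$ of some column. For a matrix $M$, let $p(M)$, $q(M)$ and $m(M)$ be its numbers of zero rows, zero columns and top rows.

\begin{corollary}[\cite{BN}]
Summing over the $\Gamma$-free $n\times k$ matrices $M$, for all $n,k\ge0$,
\[
\sum_{n,k}\sum_M a^{p(M)}b^{q(M)}t^{m(M)}\frac{x^n}{n!}\frac{y^k}{k!}
=\frac{e^{ax+by}}{1-t(e^x-1)(e^y-1)}.
\]
\end{corollary}

\begin{proof}
In \eqref{runs}, the $S_i$ together consist of the nonzero rows of $M$. The parent of $n+j$ is the row of the highest $1$ of $M$ in column $j$, and $n+j$ is a root if that column is zero. The large letters are inserted last. Hence $T_0$ is the set of zero columns, and for $i\ge1$ the set $T_i$ consists of the columns whose highest $1$ is in row $\max S_i$. Thus $m(M)=m$. For fixed $m$, the choices of the $S_i$ and of the $T_i$ have exponential generating functions $e^{ax}(e^x-1)^m$ and $e^{by}(e^y-1)^m$. Multiply their product by $t^m$ and sum over $m$.
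\end{proof}

Setting $a=b=0$ and $t=1$ shows that there are $\sum_m (m!)^2\stirling nm\stirling km$ non-ambiguous forests of size $n\times k$.

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

In this section zero lines are allowed, so that subtrees can stay where they are. A \emph{complete forest} is a finite $\Gamma$-free set of points in which every point has zero or two children. It is a \emph{complete tree} if it has exactly one root. The children of a point are the nearest point to its left and the nearest point above it, when these exist. This has three consequences for complete forests.
\begin{itemize}
\item[(i)] Points on a common line belong to the same tree, because consecutive points on a line are parent and child.
\item[(ii)] Every occupied line contains exactly one leaf. Indeed, its leftmost or highest point lacks one child, hence both, while its other points have a child.
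\item[(iii)] The root of a tree lies in the lowest row and the rightmost column of that tree, because passing to a parent moves down or right.
\end{itemize}
By (ii), the complete non-ambiguous forests with $n$ leaves are the complete forests whose leaf set is $P_\eta=\{(i,\eta_i):i\in[n]\}$ for some permutation $\eta$ of $[n]$.

Call a step $u\to v$ between two points a \emph{rise} if $v$ is larger than $u$ in both coordinates. A pair of permutations $(\alpha,\beta)$ is the same thing as an ordering $(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)$ of some $P_\eta$, and its common rises are the rises between consecutive points. So Theorem~\ref{thm2} follows from this refinement, which is the form proved in \cite{BN}.

\begin{theorem}\label{thm3}
For every permutation $\eta$, the complete forests with leaf set $P_\eta$ are in bijection with the rise-free orderings of $P_\eta$.
\end{theorem}

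We first treat trees. A \emph{cycle} on a set is an ordering $(v_1\cdots v_r)$ of it, taken up to rotation. It is \emph{rise-free} if none of the steps $v_1\to v_2\to\dots\to v_r\to v_1$ is a rise.

\begin{lemma}\label{cut}
For every nonempty $V\subseteq P_\eta$, the complete trees with leaf set $V$ are in bijection with the rise-free cycles on $V$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. If $|V|=1$, there is one object of each kind. Otherwise, let $a$ be the lowest and $b$ the rightmost point of $V$. It suffices to show that an object of either kind on $V$ is equivalent to a partition $V=X\sqcup Y$ with $a\in X$ and $b\in Y$, together with an object of the same kind on $X$ and another on $Y$.

\medskip\noindent\emph{Trees.}
By (ii) and (iii), the root is the position $z$ in the row of $a$ and the column of $b$. Deleting $z$ leaves two complete trees. One contains the rest of its row, and hence $a$. The other contains the rest of its column, and hence $b$.

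Conversely, take complete trees with leaf sets $X$ and $Y$. By (ii) they share no line. By (iii) the first root is in the row of $a$, to the left of $z$, and the second is in the column of $b$, above $z$. No point lies below that row or to the right of that column, so adding $z$ creates no $\Gamma$. It makes $z$ the parent of the two roots and changes nothing else.

\medskip\noindent\emph{Cycles.}
If $a=b$, then every step from $a$ to another point is a rise, so there is no rise-free cycle, and there is no partition either. If $a\ne b$, every cycle on $V$ can be written uniquely as $(a\,u\,b\,w)$, with possibly empty words $u,w$. Cut it in two:
\[
(a\,u\,b\,w)\ \longleftrightarrow\ (a\,u),\ (b\,w).
\]
Every pair of cycles on sets $X,Y$ as above arises exactly once. The cut changes only the steps that end at $a$ or $b$. Such a step is never a rise, since $a$ has the least first coordinate and $b$ the least second coordinate. So the cycle is rise-free if and only if both pieces are.
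\end{proof}

\begin{proof}[\textbf{\textit{Proof of Theorem~\ref{thm3}}}]
By (i), the trees of a forest share no line. By (ii), neither do complete trees whose leaf sets are disjoint subsets of $P_\eta$. So a complete forest with leaf set $P_\eta$ is just a partition of $P_\eta$ with a complete tree on each block. By Lemma~\ref{cut}, it corresponds to a partition of $P_\eta$ with a rise-free cycle on each block.

Now apply Foata's fundamental transformation \cite[Section 1.3]{Stanley}. Write each cycle starting at its lowest point, list the cycles so that these starting points descend, and erase the parentheses. This is a bijection from all partitions of $P_\eta$ into cycles to all orderings of $P_\eta$: the inverse starts a new cycle at each point that is lower than all points before it. The only steps lost are those that close a cycle, and the only steps gained are those that join two cycles. None of these goes upwards, so none is a rise. Hence the ordering is rise-free if and only if all the cycles are.
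\end{proof}

For example, consider the complete tree
\[
\begin{pmatrix}0&0&0&s\\0&r&0&1\\0&0&q&0\\p&0&1&1\end{pmatrix}
\]
with leaves $p=(1,4)$, $q=(2,2)$, $r=(3,3)$ and $s=(4,1)$. Here $a=p$ and $b=s$. The two subtrees of the root give the cycles $(p\,q)$ and $(s\,r)$, which join to $(p\,q\,s\,r)$. The resulting pair is $\alpha=1243$, $\beta=4213$.

\end{document}
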